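# A Liouville theorem for the special Lagrangian equation beyond the Warren–Yuan condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Warren–Yuan and Ding proved that an entire solution of the special Lagrangian equation is quadratic if its Hessian eigenvalues satisfy $3+\lambda_i^2+2\lambda_i\lambda_j\ge0$. We prove this, in all dimensions and with no growth assumption, under the strictly weaker condition $1+\sqrt{1+\lambda_i^2}+\lambda_i\lambda_j\ge0$. We also prove it under $\lambda_i\lambda_j\ge-(1+\sqrt2)$, where the previous dimension-free constant was $3/2$. The volume element is not subharmonic in these ranges, and we replace it by two new functions. Under either condition we obtain an interior Hessian estimate with optimal dependence on the gradient.

## 1. Introduction

Let $n\ge2$, let $\lambda_i$ be the eigenvalues of $D^2u$, and put $\theta_i=\arctan\lambda_i$. We study
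$$\sum_{i=1}^n\theta_i=\Theta,\qquad \Theta\text{ constant}.\tag{1}$$

### Known results

Yuan [Y] proved that convex entire solutions are quadratic. Tsui and Wang [TW] treated bounded Hessians with $\lambda_i\lambda_j\ge \mathrm{const}>-3/2$. Warren and Yuan [WY] proved the Liouville theorem when $3+(1-\varepsilon)\lambda_i^2+2\lambda_i\lambda_j\ge0$ and $|Du|\le\delta|x|$ for large $|x|$, with $\delta<1/\sqrt{n-1}$.

Ding [D] removed both $\varepsilon$ and the growth assumption. He showed that
$$3+\lambda_i^2+2\lambda_i\lambda_j\ge0\quad\text{for all }i,j\tag{WY}$$
suffices, and that $3+\lambda_i^2$ may be multiplied by $1+\epsilon_n$ for an unspecified $\epsilon_n>0$. To my knowledge this is the best result of its kind. A different, phase-dependent sufficient condition is $\theta_i\ge(\Theta-\pi)/n$, due to Ogden and Yuan [OY].

For $n\le4$, any lower bound on $D^2u$ suffices ([Y], [NV]; see [OY]), because graphical special Lagrangian cones are flat. This argument is unavailable for $n\ge5$, since Bhattacharya, Orriols and Skorobogatova [BOS] recently found a non-flat graphical cone in dimension five.

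### New results

**Theorem 1.** *For every $n$ there is $\varepsilon_n>0$ such that a smooth solution of (1) on $\mathbb R^n$ is a quadratic polynomial in each of the following cases. The inequalities are assumed at all points and for all $i,j$.*

- **(A)** $|2\theta_i-\theta_j|\le\pi+\varepsilon_n$.
- **(B)** $\lambda_i\lambda_j\ge-(1+\sqrt2)-\varepsilon_n$.
- **(C)** $|\theta_i-\theta_j|\le 7\pi/12$, *and $D^2u$ is bounded below.*

Write (A₀) and (B₀) for the first two conditions with $\varepsilon_n=0$. They restrict only pairs of eigenvalues of opposite sign. If such a pair has absolute values $0<t\le s$, the conditions read
$$\text{(WY): } st\le 1+\tfrac12(1+t^2),\qquad \text{(A}_0\text{): } st\le1+\sqrt{1+t^2},\qquad \text{(B}_0\text{): } st\le 1+\sqrt2 .$$
Each of them forces $t\le\sqrt3$ and $st\le3$. For $t<\sqrt3$ we have $\frac12(1+t^2)<\sqrt{1+t^2}$, with equality at $t=\sqrt3$. So (A₀) is strictly weaker than (WY), by a margin independent of $n$. The largest permitted values of $s$ compare as follows.

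| $t$ | (WY) | (A₀) | (B₀) |
|---|---|---|---|
| $t\to0$ | $\sim 3/(2t)$ | $\sim 2/t$ | $(1+\sqrt2)/t$ |
| $1/2$ | $3.25$ | $4.23\ldots$ | $4.82\ldots$ |
| $1$ | $2$ | $2.41\ldots$ | $2.41\ldots$ |

Ding's perturbed condition implies $|2\theta_i-\theta_j|\le\pi+O(\epsilon_n)$, so case (A) contains that statement as well.

**Theorem 2.** *Let $u$ be a smooth solution of (1) in $B_R$ satisfying (A₀) throughout, or (B₀) throughout. Then*
$$|D^2u(0)|\le \exp\Big(C_n\big(1+R^{-1}\sup_{B_R}|Du-Du(0)|\big)\Big).$$

Under the stronger hypothesis (WY), Ding [D, Theorem 1.3] proved an estimate with the $n$-th power of $R^{-1}\sup|Du-Du(0)|$ in the exponent. The first power is optimal, even for convex solutions [MS, Theorem 1.3].

The main new ingredient is the pair of subharmonic functions in Section 3. Section 6 shows that they are unique, and that (A₀) and (B₀) cannot be enlarged by the same criterion. I do not claim that these conditions are optimal for the Liouville property itself.

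The rotation in Section 4 is Yuan's [Y]. The blow-down and the treatment of the equality case adapt [WY]. The chain of balls in Section 5 follows ideas of [D] and [MS].

## 2. The Laplacian of a spectral sum

The gradient graph of a solution is minimal [HL]. Its metric is $g=I+(D^2u)^2$, and its Laplacian is $\Delta_g=g^{ij}\partial_{ij}$. At a point where $D^2u$ is diagonal, its second fundamental form is the symmetric tensor
$$h_{ijk}=\frac{u_{ijk}}{\sqrt{(1+\lambda_i^2)(1+\lambda_j^2)(1+\lambda_k^2)}}.$$
For a $C^1$ function $\psi$, define
$$T(a,b)=(\psi(a)-\psi(b))\cot(a-b),\qquad T(a,a)=\psi'(a),$$
$$S(a,b,c)=S_\psi(a,b,c)=T(a,b)+T(b,c)+T(c,a).$$

**Lemma 3.** *If $f'=\psi$, then $F=\sum_i f(\theta_i)$ is $C^2$, and*
$$\Delta_gF=\sum_{i,j,k}T(\theta_i,\theta_j)h_{ijk}^2=\frac13\sum_{i,j,k}S(\theta_i,\theta_j,\theta_k)h_{ijk}^2 .\tag{2}$$

*Proof.* Differentiating (1) once and twice gives
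$$g^{jk}u_{ijk}=0,\qquad \Delta_gu_{ii}=(1+\lambda_i^2)\sum_{j,k}(\lambda_j+\lambda_k)h_{ijk}^2 .$$
We have $F=\operatorname{tr}G(D^2u)$ with $G=f\circ\arctan$. The map $A\mapsto\operatorname{tr}G(A)$ is $C^2$. At a diagonal matrix, its second derivative in the direction $H$ is
$$\sum_{i,j}\frac{G'(\lambda_i)-G'(\lambda_j)}{\lambda_i-\lambda_j}H_{ij}^2,$$
with quotients read as limits when $\lambda_i=\lambda_j$ [B, Theorem V.3.3].

Put $\psi_i=\psi(\theta_i)=(1+\lambda_i^2)G'(\lambda_i)$. The chain rule and the symmetry of $h$ give
$$\Delta_gF=\sum_{i,j,k}\left[\psi_i\lambda_j+\psi_j\lambda_i+\frac{\psi_i(1+\lambda_j^2)-\psi_j(1+\lambda_i^2)}{\lambda_i-\lambda_j}\right]h_{ijk}^2 .$$
The bracket equals $(\psi_i-\psi_j)(1+\lambda_i\lambda_j)/(\lambda_i-\lambda_j)=T(\theta_i,\theta_j)$. ∎

The choice $\psi=\tan$ gives $F=\log\sqrt{\det g}$. For this choice, $S(\theta_i,\theta_i,\theta_j)\ge0$ is exactly (WY).

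## 3. Two new subharmonic functions

Set $K=1+\sqrt2$, so that $K^2=2K+1$. In cases (A) and (B), define a decreasing continuous involution $J$ of $[0,\pi/2]$ by
$$\text{(A): } J(q)=\min\{(\pi-q)/2,\ \pi-2q\},\qquad \text{(B): } J(q)=\arctan(K\cot q).$$
Call a collection of angles in $[-\pi/2,\pi/2]$ *admissible* if $p\le J(q)$ whenever it contains $p\ge0$ and $-q\le0$. This is condition (A₀), respectively (B₀), extended to the closed interval. It is invariant under changing all signs.

Put $\gamma(q)=-\cot(q+J(q))$. We define an odd function $\psi$ by its values on $[0,\pi/2]$.

**Case (A).** Here $\gamma=\tan(q/2)$ for $q\le\pi/3$, and $\gamma=\cot q$ for $q\ge\pi/3$. Set
$$\psi(q)=\begin{cases}2\tan^2(q/2),&0\le q\le\pi/3,\\ 1-\cot^2q,&\pi/3\le q\le\pi/2.\end{cases}$$

**Case (B).** Set
$$\psi(q)=\sqrt2\,y-\frac{y^2}{K},\qquad y=\frac{t^2}{K+t^2},\qquad t=\tan q .$$
The involution $J$ exchanges $y$ and $1-y$. Direct computation gives
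$$\gamma=\frac{\sqrt2\,t}{K+t^2},\qquad \gamma^2=\frac{2y(1-y)}K,$$
$$1+\gamma^2=\frac{(1+t^2)(K^2+t^2)}{(K+t^2)^2},\qquad \frac{d\psi}{dy}=\frac{\sqrt2\,(K^2+t^2)}{K(K+t^2)} .$$

In both cases $\psi\in C^1([-\pi/2,\pi/2])$, and these formulas yield
$$\psi'(q)=2\gamma(1+\gamma^2),\qquad \psi(q)+\psi(J(q))=1+\gamma^2 .\tag{3}$$
We have $\psi'>0$ outside the finite set $E=\{0,\pm\pi/2\}$. Also $0\le\gamma\le1/\sqrt3$, so two angles in an admissible collection differ by at most $2\pi/3$.

**Proposition 4.** *In both cases, $S\ge0$ on all admissible triples. Moreover, if $(c,c,a)$ is admissible, $c\notin E$ and $S(c,c,a)=0$, then $c=-\operatorname{sgn}(a)J(|a|)$.*

*Proof.* **Step 1: a repeated angle.** We have $S(c,c,a)=\psi'(c)+2T(a,c)$. If $|a-c|\le\pi/2$, then $S\ge\psi'(c)\ge0$, and $S>0$ unless $c\in E$.

Otherwise, after a change of signs, $c=-q<0<a\le J(q)$. Then
$$S(c,c,a)=\psi'(q)+2(\psi(a)+\psi(q))\cot(a+q).\tag{4}$$
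This is strictly decreasing in $a$ while $\pi/2<a+q<\pi$. By (3) it vanishes at $a=J(q)$. This proves both assertions for triples with a repeated angle.

**Step 2: reduction for distinct angles.** Let $a>b>c$. Then
$$S=(\psi(a)-\psi(b))X+(\psi(b)-\psi(c))Y,\tag{5}$$
where
$$X=\cot(a-b)+\cot(a-c),\qquad Y=\cot(b-c)+\cot(a-c).$$
We have $X<0$ exactly when $2a-b-c>\pi$, and $Y<0$ exactly when $a+b-2c>\pi$. Since $3(a-c)\le2\pi$, at most one of $X,Y$ is negative. If neither is, we are done.

By the symmetry $(a,b,c)\mapsto(-c,-b,-a)$, we may assume $X<0$. Then $a-c>\pi/2$, so $c=-q<0<a$. Increasing $a$ keeps $X$ negative and decreases both terms of (5). We may therefore assume $a=J(q)$.

Write $b=-r$, with $r<q$. By (3),
$$S=(\psi(q)-\psi(r))(Y-X)+(1+\gamma(q)^2)X,\qquad X<0\le Y.\tag{6}$$

**Step 3: case (A) with $q\le\pi/3$.** Here $a=(\pi-q)/2$, and $X<0$ means $r>0$. Put $t=\tan(q/2)$ and $s=\tan(r/2)$, so that $0<s<t\le1/\sqrt3$. Then
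$$X=-\frac{2s(1+t^2)}{1+2st-s^2},\qquad Y=\frac{(1+st)^2-(t-s)^2}{2(t-s)(1+st)}-t,$$
and $S=(1-t^2+2s^2)X+2(t^2-s^2)Y$. Expanding gives
$$S=\frac{(t-s)\big[(1-3t^2)(1+2st-s^4)+2s^2(3+2t^2-t^4)+2s^3t(5+t^2)\big]}{(1+st)(1+2st-s^2)}\ge0 .$$

**Step 4: case (A) with $q>\pi/3$.** Put $\tilde q=J(q)=\pi-2q<\pi/3$ and $d=q-r>0$. Now $X<0$ means $d<\tilde q$.

The triple $(q,\,d-\tilde q,\,-\tilde q)$ is a translate of $(a,b,c)$. It has the same $X$, $Y$ and $\gamma$, and it is covered by Step 3. By (6), it suffices to show
$$\psi(q)-\psi(q-d)\ge\psi(\tilde q)-\psi(\tilde q-d).$$
The function $\psi'$ increases on $[0,\pi/3]$ and decreases on $[\pi/3,\pi/2]$, and $\psi'(q)=\psi'(\tilde q)$. Hence $\psi'(q-x)\ge\psi'(\tilde q-x)$ for $0\le x\le d$. Integrating in $x$ proves the inequality.

**Step 5: case (B).** Put $t=\tan q$ and $s=\tan r$. Then $\tan a=K/t$, and $K+st>0$ because $a>b$. We compute
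$$Y-X=\frac{P}{(t-s)(K+st)},\qquad X=-\frac{Q}{(K+t^2)(K+st)},$$
where
$$P=(K-t^2)(1-s^2)+2(K+1)st,\qquad Q=t(1-t^2)+s\big(K^2+(2K-1)t^2\big).$$
By (6), $P$ and $Q$ are positive. As a function of $s$, $Q$ is increasing and is negative at $s=-t$. Hence $|s|<t$.

Since $\psi$ is odd, and is a concave function of $y$ on $[0,\pi/2]$,
$$\psi(q)-\psi(r)\ge\psi(q)-\psi(|r|)\ge\frac{\sqrt2\,(t^2-s^2)(K^2+t^2)}{(K+t^2)^2(K+s^2)} .$$
Substituting this into (6) gives
$$S\ge\frac{(K^2+t^2)\big[\sqrt2\,(t+s)(K+t^2)P-(1+t^2)(K+s^2)Q\big]}{(K+t^2)^3(K+s^2)(K+st)} .$$
Using $\sqrt2=K-1$ and $K^2=2K+1$, the bracket factors as
$$(t-s)\big[K^2+t^4+Ks^2(K^2+4t^2+t^4)\big]>0 .\qquad∎$$

**Case (C).** Here we call a collection of angles in $[-\pi/2,\pi/2]$ admissible if its diameter is at most $7\pi/12$, and we take $\psi(\theta)=\theta$. The function $\chi(x)=x\cot x$ is concave and decreasing on $[0,\pi)$. So for an admissible triple $a\ge b\ge c$,
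$$S=\chi(a-b)+\chi(b-c)+\chi(a-c)\ge1+2\chi(a-c)\ge1-\tfrac{7\pi}6(2-\sqrt3)>0 .$$

In all three cases we have proved the following.

**(∗)** *$S\ge0$ on admissible triples. For each $a$, there is at most one $c\notin E$ such that $(c,c,a)$ is admissible and $S(c,c,a)=0$.*

## 4. Proof of Theorem 1

### 4.1. Rotation

We first find $\beta\in(0,\pi/4)$ such that
$$\theta_i\ge-\pi/2+2\beta\quad\text{everywhere}.\tag{7}$$
In case (C) this is a hypothesis.

In cases (A) and (B), take $\varepsilon_n\le1/n$, and replace $u$ by $-u$ if necessary so that $\Theta\ge0$. If $\theta_{\min}=-q<0$, then $\theta_{\max}\ge q/(n-1)$. Thus (A) gives
$$q\le\frac{n-1}{2n-1}\Big(\pi+\frac1n\Big)<\frac\pi2,$$
and (B) gives $\tan q\,\tan\frac q{n-1}\le3$. In both cases (7) holds with $\beta=\beta(n)$.

The function $U=\frac12\cos\beta\,|x|^2+\sin\beta\,u$ satisfies
$$D^2U\ge(\cos\beta-\sin\beta\cot2\beta)I\ge\tfrac12I.$$
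So on a convex domain, $\xi=DU(x)$ is a diffeomorphism onto its image. The image is $\mathbb R^n$ if $u$ is entire.

Let $w$ be the Legendre transform of $U$. Following [Y, CSY], put
$$v(\xi)=\frac{\frac12\cos\beta\,|\xi|^2-w(\xi)}{\sin\beta}.\tag{8}$$
Then $\xi+iDv=e^{-i\beta}(x+iDu)$, so the two gradient graphs are congruent. The eigenvalues of $D^2v$ are $\tan(\theta_i-\beta)$. Hence $v$ solves (1) with phase $\Theta-n\beta$, and its Hessian is bounded by $\cot\beta$.

Let $\mathcal M$ be the compact set of symmetric matrices with eigenvalues $\tan(\theta_i-\beta)$, where $(\theta_i)\in[-\pi/2+2\beta,\pi/2]^n$ is admissible. Let $\mathcal V$ be the class of $C^{1,1}$ functions on $\mathbb R^n$ that, almost everywhere, have Hessian in $\mathcal M$ and solve (1) for some constant phase.

### 4.2. Standard facts

We use the following two facts, as in [Y, WY].

**Compactness.** A sequence in $\mathcal V$ with $v_k(0)=0$ and $Dv_k(0)=0$ has a subsequence converging in $C^1_{\rm loc}$ to a member of $\mathcal V$, with Hessians converging almost everywhere.

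Indeed, $v_k-v_l$ solves a uniformly elliptic linear equation whose right side is the difference of the two phases. Along a subsequence for which the functions and phases converge, the $W^{2,\delta}$ estimate [CC, Proposition 7.4] shows that the Hessians are locally Cauchy in measure.

**Tangent cones.** The gradient graph of $v\in\mathcal V$ is calibrated, hence stationary [HL]. Consider subsequential limits of
$$r^{-2}\big(v(p+r\xi)-v(p)-rDv(p)\cdot\xi\big)$$
as $r\to0$ (blow-ups) or $r\to\infty$ (blow-downs). By compactness they lie in $\mathcal V$, and the graphs converge as varifolds. The monotonicity formula and Allard's theorem [S, §§17, 19, 24] give:

- Every such limit is homogeneous of degree two.
- If a blow-up at $p$ is quadratic, then $v$ is smooth near $p$.
- If $v$ is smooth and a blow-down is quadratic, then $v$ is quadratic.

### 4.3. Rigidity

**Proposition 5.** *Every $v\in\mathcal V$ that is homogeneous of degree two is quadratic. Consequently every smooth $v\in\mathcal V$ is quadratic.*

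*Proof.* Suppose the first assertion fails. Among the counterexamples, choose one whose Hessian is invariant under translations by a subspace $W$ of the largest possible dimension. Then $W\ne\mathbb R^n$.

Let $\tilde v$ be a blow-up at a point $p\notin W$. The homogeneity of $v$ gives $D\tilde v(\xi+tp)=D\tilde v(\xi)+tDv(p)$. So $D^2\tilde v$ is invariant under $W+\mathbb Rp$, and $\tilde v$ is quadratic by maximality. Hence $v$ is smooth outside $W$.

If $W$ is a hyperplane with unit normal $e$, then $D^2v$ is constant on each side of it. Since $v$ is $C^1$, the two values differ by a multiple of $e\otimes e$. They have the same phase, so they are equal, a contradiction. Thus $W$ has codimension at least two, and $\mathbb R^n\setminus W$ is connected.

Let $\mu_i$ be the ordered eigenvalues of $D^2v$. Put $\theta_i=\arctan\mu_i+\beta$ and $F=\sum f(\theta_i)$, where $f'$ is a $C^1$ extension of $\psi$ to $\mathbb R$. Lemma 3, applied to $f(\,\cdot+\beta)$, shows that (2) holds for $v$ with these angles. By (∗), $F$ is subharmonic.

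All values of $F$ are taken on the unit sphere of $W^\perp$, so $F$ attains its maximum. By the strong maximum principle it is constant. Therefore every term of (2) vanishes. In particular, in diagonalizing coordinates at any point,
$$S(\theta_j,\theta_j,\theta_k)\,v_{jjk}^2=0\quad\text{for all }j,k.\tag{9}$$

There is a dense open set on which the eigenvalue multiplicities are locally constant, and on which each $\theta_j$ is either locally constant or lies outside $E$. At a point of this set, $v_{jjk}=\partial_k\mu_j$.

Fix $k$. If $v_{jjk}\ne0$, then $\theta_j\notin E$, and $S(\theta_j,\theta_j,\theta_k)=0$ by (9). By (∗), all such indices $j$ have the same eigenvalue. The differentiated equation
$$\sum_j \frac{v_{jjk}}{1+\mu_j^2}=0$$
therefore gives $\sum_jv_{jjk}=0$.

By continuity, the Euclidean Laplacian of $v$ is constant on $\mathbb R^n\setminus W$. Since $v\in C^{1,1}$, it is constant on $\mathbb R^n$ as a distribution. The second derivatives of $v$ are then bounded harmonic functions, so $v$ is quadratic. This is a contradiction.

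The second assertion follows by blowing down. ∎

**Proposition 6.** *There are $\delta,C>0$, depending only on $\mathcal M$, such that every smooth solution $v$ of (1) in $B_r$ with $\operatorname{dist}(D^2v,\mathcal M)\le\delta$ satisfies $|D^3v(0)|\le C/r$.*

*Proof.* By scaling, take $r=1$. If the claim fails, there are solutions $v_k$ with $\operatorname{dist}(D^2v_k,\mathcal M)\le1/k$ and $|D^3v_k(0)|\to\infty$.

Choose $\xi_k$ maximizing $(\frac12-|\xi|)|D^3v_k(\xi)|$ on $\overline B_{1/2}$. Rescale $v_k$ as in §4.2, with centre $\xi_k$ and scale $|D^3v_k(\xi_k)|^{-1}$. The resulting solutions $\tilde v_k$ satisfy $|D^3\tilde v_k(0)|=1$, and $|D^3\tilde v_k|\le2$ on balls exhausting $\mathbb R^n$.

Schauder estimates for the differentiated equation give local bounds on all higher derivatives. A subsequence therefore converges to a smooth member of $\mathcal V$ with nonzero third derivative at the origin. This contradicts Proposition 5. ∎

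We can now finish the proof of Theorem 1. In cases (A) and (B), $\mathcal M$ depends only on $n$. Any limit of angle vectors satisfying (A), or (B), with $\varepsilon_n\to0$ is admissible. So for small $\varepsilon_n$, the rotated solution (8) satisfies $\operatorname{dist}(D^2v,\mathcal M)\le\delta$ on $\mathbb R^n$. In case (C), $D^2v\in\mathcal M$.

Letting $r\to\infty$ in Proposition 6 gives $D^3v\equiv0$. So the gradient graph is a plane, and $u$ is quadratic. ∎

## 5. Proof of Theorem 2

Normalize so that $R=1$, $u(0)=0$, $Du(0)=0$ and $\Theta\ge0$. Put $N=1+\sup_{B_1}|Du|$, which we may assume finite. Positive constants $c,C$ depend only on $n$. We use the rotation of §4.1, so $v$ is defined on $\Omega=DU(B_1)\subset\overline B_N$.

**Step 1: a convex set with bounded curvature.** Define $w$ on all of $\mathbb R^n$ by
$$w(\xi)=\max_{|x|\le1}\big(x\cdot\xi-U(x)\big).$$
This function is convex, $w\ge w(0)=0$, and $Dw(\xi)$ is the maximizing point. Since $D^2U\ge\frac12I$, the map $Dw$ is $2$-Lipschitz. Together with $w\ge0$, this gives $|Dw|^2\le4w$.

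On the convex set $Z=\{w\le1/16\}$ we thus have $|Dw|\le1/2$. At distance less than $1/4$ from $Z$ we have $|Dw|<1$, so these points belong to $\Omega$. In particular, $Z$ is compact. Proposition 6 and (8) give
$$|D^3v|+|D^3w|+|h|\le C\quad\text{on }Z'=Z+B_{1/8}.\tag{10}$$

**Step 2: a supersolution.** Let $V=\prod_i(1+\lambda_i^2)^{1/2}$, formed from the original eigenvalues. Apply (2) with $\psi=\tan$, and use $\lambda_i\lambda_j\ge-3$:
$$\Delta_g\log V\ge\sum_{i,k}\lambda_i^2h_{iik}^2-2|h|^2.$$
Also,
$$|\nabla_g\log V|^2=\sum_k\Big(\sum_i\lambda_ih_{iik}\Big)^2\le n\sum_{i,k}\lambda_i^2h_{iik}^2 .$$
Hence $\varphi=V^{-1/n}$ satisfies $\Delta_g\varphi\le\frac2n|h|^2\varphi$.

Both $\Delta_g$ and $|h|$ are invariant under the rotation. Regard $\varphi$ as a function of $\xi$. By (10),
$$a^{ij}\varphi_{ij}\le C\varphi\quad\text{on }Z',$$
where $(a^{ij})=(I+(D^2v)^2)^{-1}$ is uniformly elliptic. It follows that
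$$\inf_{B_{2r}(\zeta)}\varphi\ge c\inf_{B_r(\zeta)}\varphi\qquad\text{for }\zeta\in Z,\ 0<r\le1/32.\tag{11}$$
To see this, compare $\varphi$ on the annulus $r<|\xi-\zeta|<3r$ with a multiple of $e^{-\alpha|\xi-\zeta|^2/r^2}-e^{-9\alpha}$. For large $\alpha=\alpha(n)$, this function is a subsolution of $a^{ij}\partial_{ij}-C$ there.

**Step 3: a point with a polynomial Hessian bound.** The function $w-|\xi|^2/(32N^2)$ vanishes at $0$ and is at least $1/32$ on $\partial Z$. It therefore has an interior minimum $\xi_*\in Z$, where $D^2w\ge I/(16N^2)$.

By (10), $D^2w\ge I/(32N^2)$ on $B_\rho(\xi_*)$, with $\rho=cN^{-2}$. Since $D^2w=(D^2U)^{-1}$, and by (7), we have $|D^2u|\le CN^2$ at the corresponding points. Thus $\varphi\ge cN^{-2}$ on $B_\rho(\xi_*)$.

**Step 4: a chain of balls.** Apply (11) at $\xi_*$ at most $C(1+\log N)$ times to pass from radius $\rho$ to radius $1/32$. The segment from $\xi_*$ to $0$ lies in $Z$ and has length at most $N$. So at most $CN$ further applications, with centres on this segment, reach the origin.

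We obtain $\varphi(0)\ge e^{-CN}$. Hence $|\lambda_i(0)|\le V(0)\le e^{CN}$ for every $i$. ∎

## 6. Maximality of the two conditions

**Proposition 7.** *In case (A) or (B), let $\phi\in C^1((-\pi/2,\pi/2))$ satisfy $S_\phi\ge0$ on all admissible triples in this interval. Then $\phi=\kappa\psi+\mathrm{const}$ for some $\kappa\ge0$. If $\kappa>0$, then $S_\phi(-q,-q,p)<0$ whenever $p,q\in(0,\pi/2)$ and $p>J(q)$.*

A constant $\phi$ only produces the constant function given by the phase. So no nontrivial spectral sum has $S\ge0$ under a weaker constraint on pairs of eigenvalues.

*Proof.* Since $S_\phi(a,a,a)=3\phi'(a)$, the number $\kappa=\inf_{\theta\ne0}\phi'(\theta)/\psi'(\theta)$ is nonnegative. The function $\eta=\phi-\kappa\psi$ is nondecreasing.

By (3), $S_\psi$ vanishes at $(-q,-q,J(q))$ and at $(J(q),J(q),-q)$. Writing $D(q)=\eta(J(q))-\eta(-q)$, we obtain
$$\min\{\eta'(-q),\ \eta'(J(q))\}\ge2\gamma(q)D(q)\qquad(0<q<\pi/2).\tag{12}$$

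Suppose $\eta$ is not constant. By symmetry, assume $\eta(p_0)>\eta(0)$ for some $p_0>0$. Then $D\ge\eta(p_0)-\eta(0)>0$ on $(0,J(p_0)]$. By (12), $\eta(-J(p_0))<\eta(0)$. This bounds $D$ below by a positive constant on $[J(p_0),\pi/2)$ as well.

Now $\psi'(-q)=\psi'(J(q))\le3\gamma(q)$. So (12) gives $\eta'\ge c\psi'$ everywhere for some $c>0$, contradicting the definition of $\kappa$. The last assertion follows from the strict monotonicity of (4). ∎
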